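# Algebraic chromatic splitting by choosing a basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthel, Heard and Valenzuela proved the algebraic chromatic splitting conjecture for Noetherian ring spectra using phantom maps and Brown–Comenetz duality. We give a short elementary proof. The map in question splits for the same reason as $\mathbb Q\to\mathbb Q_p$: the element $1$ extends to a basis. The argument also makes the splitting natural, identifies the complementary summand, and removes the extra hypotheses from the integral form of their theorem.

## 1. Introduction

Let $R$ be an $\mathbb E_\infty$-ring spectrum such that $A=\pi_*R$ is graded Noetherian. All $A$-modules are graded, and all elements and ideals are homogeneous. Fix a prime $\mathfrak p\subset A$. For an $R_{\mathfrak p}$-module $M$, write $\eta_M\colon M\to\Lambda M$ for derived completion at $\mathfrak p$, and write $L=L_{\mathcal V(\mathfrak p)}$ for localization away from $\mathcal V(\mathfrak p)$. The definitions are recalled in §2. The gluing map in the fracture square of $M$ is

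$$\iota_M=L\eta_M\colon LM\longrightarrow L\Lambda M .$$

Primes $\mathfrak q\subsetneq\mathfrak p$ are *adjacent* if no prime lies strictly between them. A compact $R_{\mathfrak p}$-module has *type* $\mathfrak q$ if it lies in the thick subcategory generated by the Koszul object $R_{\mathfrak p}/\!\!/\mathfrak q$.

### Previous results

Barthel, Heard and Valenzuela [BHV, Theorem 3.11] proved that $\iota_M$ has a retraction whenever $\mathfrak q\subsetneq\mathfrak p$ are adjacent and $M$ has type $\mathfrak q$. This is an algebraic analogue of Hopkins' chromatic splitting conjecture [Ho]. The conjecture for the sphere is a different problem; see [B+] for recent work on it.

Their proof, inspired by unpublished work of Sadofsky, is the only one I know in the literature. It has four parts.

1. A thick subcategory argument reduces to the Koszul object.
2. The support theory and local-to-global principle of Benson, Iyengar and Krause identify $LM$.
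3. The local homology spectral sequence, the Artin–Rees lemma and Krull's intersection theorem show that the map $\operatorname{fib}(\iota_M)\to LM$ is phantom.
4. Brown representability, Matlis duality and a generalization of a theorem of Margolis show that $LM$ is a Brown–Comenetz dual and receives no nonzero phantom map.

They also prove an integral version. Put $\widetilde\Lambda_{\mathfrak q}X=\Lambda_{\mathcal V(\mathfrak q)}(X_{\mathfrak q})$. For adjacent primes and compact $M$, they show that $\widetilde\Lambda_{\mathfrak q}M\to\widetilde\Lambda_{\mathfrak q}\Lambda M$ splits under either of two further assumptions: that a certain tower of splittings can be chosen compatibly, or that $R$ is absolute Gorenstein at every prime [BHV, Corollaries 3.13 and 3.14].

### What is new

The main contribution is a proof that uses none of the tools in (1)–(4). It needs only the ascending chain condition, diagram chasing, basic facts on flatness and radicals, and bases over a graded field. It gives the full theorem in a sharper form.

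**Theorem A.** *Let $\mathfrak q\subsetneq\mathfrak p$ be adjacent. There is a family of integers $(d_i)_{i\in I}$, with a distinguished index $0$ and $d_0=0$, with the following property. For every compact $R_{\mathfrak p}$-module $M$ of type $\mathfrak q$ there is an equivalence*

$$\bigoplus_{i\in I}\Sigma^{d_i}LM\ \xrightarrow{\ \simeq\ }\ L\Lambda M,$$

*natural in $M$, whose restriction to the summand $i=0$ is $\iota_M$. In particular, $\iota_M$ has a natural retraction.*

The same argument gives the integral version with no compatibility, Gorenstein or adjacency assumption.

**Theorem B.** *For all primes $\mathfrak q\subseteq\mathfrak p$ and all compact $R_{\mathfrak p}$-modules $M$, the map $\widetilde\Lambda_{\mathfrak q}M\to\widetilde\Lambda_{\mathfrak q}\Lambda M$ has a retraction, natural in $M$.*

The two algebraic ideas in the proof are classical. The first is that completion is flat. We obtain this from the power series description of completion (compare [Ma, Theorem 8.12] and [Re]). The second is to lift a basis from the residue field, as in the proof that a flat module over an Artinian local ring is free [Ma, Theorem 7.10]. That idea also underlies the structure theory of complete flat modules [En; HS, Appendix A; NY], which essentially contains Theorem B for ordinary rings.

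The observation here is that this method applies directly to ring spectra, because a map out of a free module spectrum is just a list of homotopy classes. There is therefore no obstruction to analyze. The cited results serve as credit only, and none is used in the proofs.

## 2. Definitions and formal facts

Unadorned $\otimes$ and $\operatorname{Hom}$ are taken in $R$-module spectra, while $\otimes_A$ is the ordinary tensor product. For $a\in A$, let $X/a$ be the cofibre of multiplication by $a$ on $X$. The Koszul object of an ideal $\mathfrak a=(a_1,\dots,a_n)$ is $R/\!\!/\mathfrak a=\bigotimes_j R/a_j$. Inverting $a$ means inverting the central element $a^2$.

An $R$-module $X$ is *$\mathfrak q$-local* if every element outside $\mathfrak q$ acts invertibly on $\pi_*X$. It is *$\mathfrak a$-torsion* if every element of $\pi_*X$ is killed by a power of $\mathfrak a$, or equivalently if $X[a_j^{-1}]=0$ for all $j$. The $\mathfrak a$-torsion modules form a thick tensor ideal that depends only on $\sqrt{\mathfrak a}$. Since $X/a$ is $(a)$-torsion, every module of type $\mathfrak q$ is $\mathfrak q$-torsion.

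For $x\in A$ of even degree, put $K_x=\operatorname{fib}(R\to R[x^{-1}])$ and $\Lambda_x=\operatorname{Hom}(K_x,-)$. Let $x_1,\dots,x_r$ be the squares of a set of generators of $\mathfrak p$, and put $K=K_{x_1}\otimes\dots\otimes K_{x_r}$. Following Greenlees and May [GM], the map $K\to R$ defines

$$LX=\operatorname{cofib}(K\otimes X\to X)=LR\otimes X,\qquad \eta_X\colon X\to\Lambda X=\operatorname{Hom}(K,X).$$

These are the standard models for the functors in [BHV]; the routine comparison is in Remark 2. We use four formal facts.

* **(F1)** $\Lambda=\Lambda_{x_1}\cdots\Lambda_{x_r}$, and $\eta$ is the composite of the maps $\mathrm{id}\to\Lambda_{x_j}$. This is the tensor–Hom adjunction.
* **(F2)** If $X$ is $\mathfrak p$-torsion, then $LX=0$. Indeed, each map $K_{x_j}\otimes X\to X$ is an equivalence.
* **(F3)** For compact $M$, the natural map $\Lambda R\otimes M\to\Lambda M$ is an equivalence, and it carries $\eta_R\otimes M$ to $\eta_M$. Indeed, both sides are exact in $M$ and agree on $R$.
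* **(F4)** If $\pi_*P$ is flat over $A$, then $\pi_*P\otimes_A\pi_*X\to\pi_*(P\otimes X)$ is an isomorphism for all $X$. Indeed, both sides are homology theories in $X$ that preserve sums and agree on $R$.

On $R_{\mathfrak p}$-modules, the formulas for $L$ and $\Lambda$ give the same result over $R$ as over $R_{\mathfrak p}$. So **in the proofs we replace $R$ by $R_{\mathfrak p}$**. Every prime of $A$ is then contained in $\mathfrak p$.

## 3. The proof

**Lemma 1.** *The $A$-module $B=\pi_*\Lambda R$ is flat, and $b_0=\eta_R(1)$ does not lie in $\mathfrak pB$.*

*Proof.* Let $P$ be an $R$-module with $E=\pi_*P$ flat, and let $x\in\mathfrak p$ have even degree $d$. By (F1) and induction starting from $P=R$, it suffices to show that $E'=\pi_*\Lambda_xP$ is flat and that $E/\mathfrak pE\to E'/\mathfrak pE'$ is an isomorphism.

Write $P[[t]]=\prod_{n\ge0}\Sigma^{nd}P$, and likewise for $A$-modules, so that $t$ has degree $d$. Since $R[x^{-1}]$ is the telescope of $x$, the module $\operatorname{Hom}(R[x^{-1}],P)$ is the fibre of the self-map $(a_n)\mapsto(a_n-xa_{n+1})$ of $P[[t]]$. In power series notation this map is $a_0+tg\mapsto a_0-(x-t)g$. Thus there is a cartesian square

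$$\begin{array}{ccc}
\operatorname{Hom}(R[x^{-1}],P)&\longrightarrow&P\\
\downarrow&&\downarrow\\
\Sigma^dP[[t]]&\xrightarrow{\ x-t\ }&P[[t]]
\end{array}$$

whose right-hand map is the inclusion of constants. Comparing horizontal cofibres gives $\Lambda_xP\simeq\operatorname{cofib}(x-t)$, with $P\to\Lambda_xP$ induced by that inclusion.

*Claim: for every finitely generated $A$-module $N$, the map $x-t$ is injective on $(E\otimes_AN)[[t]]$.*

The kernels of $x,x^2,\dots$ on $N$ stabilize, say at $x^c$. Since $E$ is flat, the same holds on $E\otimes_AN$. Suppose that $(x-t)\sum a_nt^n=0$. Then $xa_0=0$ and $a_n=xa_{n+1}$ for all $n$. Hence $x^{n+1}a_n=0$, and so $x^ca_n=0$, for all $n$. Therefore $a_n=x^ca_{n+c}=0$, which proves the claim.

The case $N=A$ gives $E'=E[[t]]/(x-t)$. A finitely generated $N$ is finitely presented, so $-\otimes_AN$ commutes with products, and

$$E'\otimes_AN=(E\otimes_AN)[[t]]/(x-t).\tag{$*$}$$

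The functor $N\mapsto(E\otimes_AN)[[t]]$ is exact. By the claim and the snake lemma, $(*)$ is exact on finitely generated modules $N$. Thus $E'$ is flat. Finally, $x$ acts as zero on $N=A/\mathfrak p$, so $(*)$ gives $E'/\mathfrak pE'=E/\mathfrak pE$. ∎

**Lemma 2.** *Let $\mathfrak q\subseteq\mathfrak p$ be any prime. There is a map*

$$f\colon F=\bigoplus_{i\in I}\Sigma^{d_i}R\longrightarrow\Lambda R,$$

*equal to $\eta_R$ on one summand $i=0$, such that $f\otimes X$ is an equivalence for every $\mathfrak q$-local, $\mathfrak q$-torsion module $X$.*

*Proof.* Let $k=A_{\mathfrak q}/\mathfrak qA_{\mathfrak q}$. This is a graded field: each nonzero homogeneous element is invertible. By Lemma 1, $b_0$ is nonzero in $B/\mathfrak qB$, and $B/\mathfrak qB$ embeds in $B\otimes_Ak$ by flatness. The elements $b\otimes1$ span $B\otimes_Ak$ over $k$. So we can extend $b_0$ to a family $(b_i)_{i\in I}$ in $B$ whose image is a basis of $B\otimes_Ak$. Put $d_i=|b_i|$, and let $f$ be $b_i$ on the $i$th summand.

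Consider the natural transformation

$$\theta_N=\pi_*f\otimes_A N\colon\ \pi_*F\otimes_AN\longrightarrow B\otimes_AN .$$

Both sides are exact in $N$ and preserve colimits. By construction $\theta_k$ is an isomorphism. Hence $\theta_N$ is an isomorphism for every $k$-module $N$, since such a module is a sum of shifts of $k$.

Now take $N=\pi_*X$. It is the union of the submodules $N_j=\{n:\mathfrak q^jn=0\}$, where $N_0=0$ and each $N_{j+1}/N_j$ is a $k$-module. By the five lemma and passage to the union, $\theta_N$ is an isomorphism. By (F4), $\theta_N=\pi_*(f\otimes X)$. ∎

**Proof of Theorem A.** Since $M$ is $\mathfrak q$-torsion, so is $LM=LR\otimes M$.

We check that $LM$ is also $\mathfrak q$-local. Let $s\notin\mathfrak q$. By adjacency, no prime other than $\mathfrak p$ can contain $\mathfrak q+(s)$, so $\mathfrak p\subseteq\sqrt{\mathfrak q+(s)}$. The module $M/s$ is $(\mathfrak q+(s))$-torsion, hence $\mathfrak p$-torsion. By (F2), $(LM)/s\simeq L(M/s)=0$. Thus $s$ acts invertibly on $LM$.

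Lemma 2 and (F3) now give equivalences

$$\bigoplus_{i\in I}\Sigma^{d_i}LM=F\otimes LM\ \xrightarrow[\simeq]{\ f\otimes LM\ }\ \Lambda R\otimes LM\simeq L(\Lambda R\otimes M)\simeq L\Lambda M .$$

They are natural in $M$ because $f$ does not depend on $M$. On the summand $i=0$ the composite is $L\eta_M=\iota_M$. Projection onto that summand is the required retraction. ∎

## 4. The integral version and two remarks

We need two observations about Koszul objects. First, they are self-dual up to a shift, because each $R/a$ is. Second, $K$ lies in the localizing subcategory generated by $R/\!\!/\mathfrak p$. Indeed, $K$ is a sequential colimit of shifts of the modules $\bigotimes_jR/x_j^n$, and these are finite extensions of shifts of $R/\!\!/\mathfrak p$. The same holds with $\mathfrak q$ in place of $\mathfrak p$.

**Proof of Theorem B.** Let $C$ be the cofibre of

$$f\otimes M\colon F\otimes M\longrightarrow\Lambda R\otimes M\simeq\Lambda M.$$

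Lemma 2, applied to $X=M_{\mathfrak q}\otimes R/\!\!/\mathfrak q$, gives $C_{\mathfrak q}\otimes R/\!\!/\mathfrak q=0$. By the first observation, $\operatorname{Hom}(R/\!\!/\mathfrak q,C_{\mathfrak q})=0$. By the second, $\widetilde\Lambda_{\mathfrak q}C=0$. Hence $f$ induces a natural equivalence

$$\widetilde\Lambda_{\mathfrak q}\Big(\bigoplus_{i\in I}\Sigma^{d_i}M\Big)\ \xrightarrow{\ \simeq\ }\ \widetilde\Lambda_{\mathfrak q}\Lambda M .$$

It restricts to $\widetilde\Lambda_{\mathfrak q}\eta_M$ on the summand $i=0$. Applying $\widetilde\Lambda_{\mathfrak q}$ to the projection onto that summand gives the retraction. ∎

**Remark 1 (adjacency is needed in Theorem A).** Let $R$ be the ordinary ring $A=\mathbb Q[u,v]_{(u,v)}$, and take $\mathfrak p=(u,v)$, $\mathfrak q=0$ and $M=R$. Both $A$ and $\widehat A=\mathbb Q[[u,v]]$ have depth two, so $\pi_0\iota_M$ is the inclusion $A\to\widehat A$. An $A$-linear complement $C$ would satisfy $C=\mathfrak pC$. It would therefore lie in $\bigcap_n\mathfrak p^n\widehat A=0$. Since $A\ne\widehat A$, the map $\iota_M$ does not split.

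**Remark 2 (comparison of definitions).** Let $\mathcal T$ be the localizing subcategory generated by the $R/\!\!/\mathfrak r$ for primes $\mathfrak r\supseteq\mathfrak p$. In [BHV], $\Gamma_{\mathcal V(\mathfrak p)}X\to X\to L_{\mathcal V(\mathfrak p)}X$ is the localization triangle for $\mathcal T$, and $\Lambda_{\mathcal V(\mathfrak p)}$ is right adjoint to $\Gamma_{\mathcal V(\mathfrak p)}$.

We saw that $K\in\mathcal T$, so $K\otimes X\in\mathcal T$ for all $X$. Also, $\operatorname{Hom}(R/\!\!/\mathfrak r,LX)$ is a shift of $L(R/\!\!/\mathfrak r\otimes X)$, which vanishes by (F2). So $K\otimes X\to X\to LX$ is that localization triangle. It follows that $L=L_{\mathcal V(\mathfrak p)}$ and $\Lambda=\Lambda_{\mathcal V(\mathfrak p)}$.

Finally, the functor $\Lambda_{\mathfrak p}$ of [BHV] is $\Lambda_{\mathcal V(\mathfrak p)}\operatorname{Hom}_R(R_{\mathfrak p},-)$, which agrees with $\Lambda$ on $R_{\mathfrak p}$-modules. Thus $\iota_M$ is exactly the map of [BHV, Theorem 3.11].
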